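\documentclass[10pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{theorem}{Theorem}
\newenvironment{remarks}{\begin{trivlist}\item {\bf Remarks.\,}}
  {\mbox{}\hfill$\square$\end{trivlist}}

\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\OO{{\mathcal O}}
\def\KK{{\mathcal K}}
\def\Gr{{\bf Gr}}
\def\gp{\mathsf G}
\def\gln{\mathsf{GL}_n}
\def\sln{\mathsf{SL}_n}
\def\unip{\mathsf N}
\def\calg{{\mathcal C}_\gp}
\def\palg{\CC[\unip]}
\def\isom{{\mathcal I}}
\def\convC{*_{\CC}}
\def\ul{\underline}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Hyperplane sections and the algebra of MV-cycles]
{Hyperplane sections and the algebra of Mirkovi\'c-Vilonen cycles in type A}
\author{Claude}
\date{Autonomous unpublished manuscript}

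\begin{abstract}
Let $\gp$ be $\gln$ or $\sln$, and let $\unip$ be its upper triangular
unipotent subgroup. Anderson and Kogan proved that the convolution algebra of
Mirkovi\'c-Vilonen cycles for $\gp$ is isomorphic to $\palg$. We give a short
proof of their theorem. A block triangular determinant shows that cutting
cycles by a hyperplane is a derivation of the convolution product, and the
theorem follows from this by counting dimensions.

\vspace{3mm}
\noindent (Mathematics subject classification numbers: 14M15, 14L35)
\end{abstract}

\maketitle

\section{Introduction}

The cycles that Mirkovi\'c and Vilonen~\cite{MV} found in the affine
Grassmannian can be multiplied: the Beilinson-Drinfeld Grassmannian degenerates
a product of two MV-cycles to a sum of others. Taken up to shifts, the cycles
thus form a basis of an algebra $\calg$. Anderson~\cite{A} conjectured that
this is the algebra of functions on a maximal unipotent group. We first recall
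what is known.

Anderson and Kogan~\cite[Theorem~2]{AK2} proved that $\calg\cong\palg$ in
type~A, with the matrix entries corresponding to certain projective spaces.
They begin with their parametrization of MV-cycles by Kostant
pictures~\cite{AK1}. They introduce a partial order on the pictures,
characterize it by rank conditions, and show that convolution is triangular for
it. They then prove that the leading term is nonzero by constructing a
degeneration to each generic lattice of that term. Baumann, Kamnitzer and
Knutson~\cite[Theorem~7.11]{BKK} proved the conjecture for all types, by means
of the geometric Satake equivalence. Sheaf-theoretic constructions of the dual
enveloping algebra appear in~\cite{FFKM,FKM}, and a construction by MV-cycles
was announced in~\cite{K1}. Bai, Dranowski and Kamnitzer~\cite{BDK} compute
products in type~A with matrices, taking the isomorphism from~\cite{BKK}.

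The proof given here needs no order on MV-cycles, no leading term and no
perverse sheaves. We do not have to identify any term of a nontrivial product.
Each MV-cycle $M$ has a distinguished hyperplane section $\partial M$, which is
a sum of MV-cycles, and we show (Proposition~\ref{prop:leibniz}) that
\begin{equation}\label{eq:leibniz}
\partial(M*M')=\partial M*M'+M*\partial M'.
\end{equation}
A hyperplane in a projective space is a smaller projective space, so on the
matrix entries $\partial$ acts by row operations. The relations among the
projective spaces are therefore stable under row operations. As these are
transitive on $\unip$, there are no relations. A count of MV-cycles
(Proposition~\ref{prop:count}) finishes the proof (Theorem~\ref{thm}). The
same argument shows that convolution is commutative and associative, so we do
not assume this.

The operator $\partial$ is not new. The hyperplane comes
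from~\cite[Section~3]{MV}. Building on Ginzburg~\cite{G} and
Vasserot~\cite{V}, the authors of~\cite{BKK} showed that intersecting with it
gives the action of the Chevalley generators, so (\ref{eq:leibniz}) is a
consequence of their results. Our contribution is to prove (\ref{eq:leibniz})
directly and to deduce the isomorphism from it. The count of MV-cycles is also
well known~\cite{AK1,K2}, and we include a short proof. Beyond basic algebraic
geometry, the only result we quote is that two Cartier divisors can be
intersected in either order.

Section~\ref{sec:MV} defines and counts MV-cycles. Section~\ref{sec:conv}
defines convolution and proves~(\ref{eq:leibniz}). Section~\ref{sec:alg}
contains the isomorphism and an example.

\section{MV-Cycles}\label{sec:MV}

\subsection{Lattice model}

Put $\OO=\CC[[t]]$ and $\KK=\CC((t))$. The points of the affine Grassmannian
$\Gr$ of $\gln$ are the {\em lattices} $Y=g\OO^n\subset\KK^n$, where
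$g\in\gln(\KK)$. We write $e_1,\dots,e_n$ for the standard basis, $X_0=\OO^n$,
and
\[
\dim_0Y=\dim Y/(Y\cap X_0)-\dim X_0/(Y\cap X_0)=-\operatorname{val}\det g .
\]
A coweight $\eta\in\ZZ^n$ {\em shifts} lattices through the matrix
$\operatorname{diag}(t^{-\eta_i})$. The shift of $X_0$ is denoted $\ul\eta$.

Let $\epsilon_1,\dots,\epsilon_n$ be the standard basis of $\ZZ^n$. The
positive roots are $\alpha_{ij}=\epsilon_i-\epsilon_j$ for $i<j$, and the
simple ones are $\alpha_i=\alpha_{i,i+1}$. If $\lambda-\mu$ is a sum of
$h\ge0$ simple roots, we write $\lambda\geq\mu$ and call
$\hgt(\lambda-\mu)=h$ its height. A {\em Kostant partition} of $\beta\in\ZZ^n$
is a multiset of positive roots with sum $\beta$.

\subsection{Definition of MV-cycles}\label{sec:def}

Let $\unip$ and $\unip^-$ be the upper and lower triangular unipotent groups,
and set $S_\lambda=\unip^-(\KK)\ul\lambda$ and $T_\mu=\unip(\KK)\ul\mu$. By
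column reduction, each lattice $Y$ lies in exactly one $S_\lambda\cap T_\mu$.
We call $(\lambda,\mu)$ its {\em type}. The type can be read from the
projections of $Y$ to the first and to the last coordinates of $\KK^n$:
\begin{equation}\label{eq:type}
\dim_0\pr_{\le i}Y=\lambda_1+\dots+\lambda_i,\qquad
\dim_0\pr_{\ge i}Y=\mu_i+\dots+\mu_n .
\end{equation}

The {\em MV-cycles} of type $(\lambda,\mu)$ are the irreducible components of
$\overline{S_\lambda\cap T_\mu}$. Their {\em weight} is $\lambda-\mu$. In a
limit the numbers (\ref{eq:type}) can only drop, while $\dim_0Y$ is unchanged.
So the type $(\xi,\zeta)$ of any point of such a cycle satisfies
$\xi\le\lambda$ and $\zeta\ge\mu$.

Let $\pi_\lambda:\KK^n\to\ul\lambda$ be the linear map that deletes all
monomials $t^je_i$ outside $\ul\lambda$. For $Y\in S_\lambda$, the map
$\pi_\lambda:Y\to\ul\lambda$ respects the filtration by the subspaces
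$\KK e_i+\dots+\KK e_n$, and is the identity on the graded pieces
$t^{-\lambda_i}\OO$. Hence it is bijective, and its inverse has the form
\begin{equation}\label{eq:echelon}
t^{-j}e_i\ \longmapsto\ t^{-j}e_i+(\text{terms in }e_{i+1},\dots,e_n)
\qquad(j\le\lambda_i).
\end{equation}
By Cramer's rule, these vectors depend regularly on $Y\in S_\lambda$.

\subsection{Counting MV-cycles}

\begin{prop}\label{prop:count}
The MV-cycles of type $(\lambda,\mu)$ are in bijection with the Kostant
partitions of $\lambda-\mu$. Each has dimension $\hgt(\lambda-\mu)$.
\end{prop}

\begin{proof}
We show that $S_\lambda\cap T_\mu$ is a disjoint union of pieces, one for each
Kostant partition, such that each piece is the image of a nonempty open subset
of $\CC^{\hgt(\lambda-\mu)}$ under an injective morphism. This suffices,
because disjoint irreducible constructible sets have distinct closures. We use
induction on $n$, the case $n=1$ being trivial.

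Put $\mu'=(\mu_1,\dots,\mu_{n-1})$. To give $Y\in T_\mu$ is to give the lattice
$Y'=Y\cap\KK^{n-1}\in T_{\mu'}$ together with one more generator
$t^{-\mu_n}e_n+w$, where $w\in\KK^{n-1}/Y'$. Suppose $Y'\in S_{\lambda'}$. By
(\ref{eq:echelon}), $Y'=g\OO^{n-1}$ for a lower triangular matrix $g$ that has
diagonal entries $t^{-\lambda'_i}$ and depends regularly on $Y'$. Thus
\[
Y=\begin{pmatrix}g&gv\\0&t^{-\mu_n}\end{pmatrix}\OO^n
\quad\text{for a unique } v\in\bigl(t^{-1}\CC[t^{-1}]\bigr)^{n-1}.
\]
Let $m_i\geq 0$ be the largest pole order among $v_1,\dots,v_i$, and let
$m_0=0$. For $i<n$, the lattice $\pr_{\le i}Y$ is the image of
$\OO^i+\OO\,(v_1,\dots,v_i)$ under the upper left $i\times i$ block of $g$.
Hence $\dim_0\pr_{\le i}Y=\lambda'_1+\dots+\lambda'_i+m_i$. Also
$\dim_0Y=\dim_0Y'+\mu_n$. By (\ref{eq:type}), $Y$ lies in $S_\lambda$ exactly
when
\[
\lambda-\mu=(\lambda'-\mu',0)+\sum_{i<n}m_i\alpha_i
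=(\lambda'-\mu',0)+\sum_{i<n}(m_i-m_{i-1})\,\alpha_{in}.
\]
A Kostant partition of $\lambda-\mu$ is the same thing as a solution
$(\lambda',\,0\le m_1\le\dots\le m_{n-1})$ of this equation together with a
Kostant partition of $\lambda'-\mu'$. To get the corresponding piece, let $Y'$
run over the piece of $S_{\lambda'}\cap T_{\mu'}$ given by induction, and let
$v$ run over the vectors with the given $m_i$. The condition on $v$ is that
$v_i$ have pole order at most $m_i$, with equality if $m_i>m_{i-1}$. This
defines a nonempty open subset of a vector space of dimension
$\sum m_i=\hgt(\lambda-\mu)-\hgt(\lambda'-\mu')$.
\end{proof}

We will recognize MV-cycles by the following immediate consequence.

\begin{cor}\label{cor:dim}
Let $K\subset\Gr$ be an irreducible closed subvariety whose generic point has
type $(\xi,\zeta)$. Then $\dim K\le\hgt(\xi-\zeta)$, and if equality holds
then $K$ is an MV-cycle. \qed
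\end{cor}

\section{Convolution of MV-cycles}\label{sec:conv}

\subsection{Lattice model of convolution}\label{sec:model}

We recall the definition of the product from~\cite[Sections~3.1 and~3.2]{AK2}.
After a shift, all the lattices $Y$ of a given MV-cycle contain $X_0$, and we
assume this throughout the section. Then $\bar Y=Y/X_0$ is a
finite-dimensional $t$-stable subspace of $W=(\CC(t)/\CC[t])^n$. As
coordinates on $W$ we use the coefficients of $t^{-j}e_i$, $j\ge1$, in the
expansion at $t=\infty$. For a monic polynomial $f$ of degree $d$,
\begin{equation}\label{eq:coords}
\text{the coefficients of $t^{-1},\dots,t^{-d}$ give an isomorphism }
f^{-1}\CC[t]/\CC[t]\to\CC^d,
\end{equation}
since the expansion of $t^a/f$ begins with $t^{a-d}$. Let $\tau_s:W\to W$ be
the substitution $t\mapsto t-s$.

Let $M$ and $M'$ be MV-cycles of types $(\lambda,\mu)$ and $(\lambda',\mu')$,
and fix a large $k$. The kernels of $t^k(t-s)^k$ on $W$ form a vector bundle
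over the $s$-line, trivialized by~(\ref{eq:coords}). The map
\[
(Y,Y',s)\longmapsto(\bar Y\oplus\tau_s\bar Y',\,s)
\]
embeds $M\times M'\times\CC^*$ as a closed subvariety of the part over $\CC^*$
of the associated Grassmann bundle. The family $M\convC M'$ is its closure in
the whole bundle. The fiber over $0$ consists of $t$-stable subspaces killed by
$t^{2k}$, that is, of lattices. The {\em convolution} $M*M'$ is the cycle of
the divisor $s=0$ on $M\convC M'$.

The rank of $\pr_{\le i}$ or $\pr_{\ge i}$ on $\bar Y\oplus\tau_s\bar Y'$ is
the sum of its ranks on $\bar Y$ and $\bar Y'$, and can only drop in a limit.
So the type $(\xi,\zeta)$ of any lattice in the zero fiber satisfies
$\xi\le\lambda+\lambda'$ and $\zeta\ge\mu+\mu'$. This fiber has pure dimension
$\dim M+\dim M'=\hgt(\lambda+\lambda'-\mu-\mu')$. By Corollary~\ref{cor:dim},
\begin{equation}\label{eq:components}
\text{every component of $M*M'$ is an MV-cycle of type }
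(\lambda+\lambda',\mu+\mu').
\end{equation}

Convolution is compatible with shifts. Indeed, MV-cycles are stable under the
connected group of diagonal matrices in $\gln(\OO)$. So for
$\eta,\eta'\in\ZZ_{\ge0}^n$, taking preimages in $W$ under
$\operatorname{diag}(t^{\eta_i}(t-s)^{\eta'_i})$ identifies $M\convC M'$ with
the family of the shifted cycles. If one factor is the point $\{X_0\}$ then
the family is trivial, so this point is a two-sided unit.

\subsection{Hyperplane sections}

Let $M$ have type $(\lambda,\mu)$. Let $\Delta_\lambda$ be the wedge product
of the coordinates on $W$ that correspond to the $t^{-j}e_i$ with
$1\le j\le\lambda_i$. It is a Pl\"ucker coordinate on $M$, namely the
determinant of $\pi_\lambda:Y/X_0\to\ul\lambda/X_0$. By Section~\ref{sec:def}
it vanishes nowhere on $M\cap S_\lambda$. Define $\partial M$ to be the cycle
of the divisor $\Delta_\lambda=0$ on $M$. The determinant is unchanged if
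$X_0$ is replaced by a smaller lattice $\ul\eta$, so $\partial$ commutes with
shifts.

\begin{lemma}\label{lem:section}
Every component of $\partial M$ is an MV-cycle.
\end{lemma}

\begin{proof}
A component has dimension $\hgt(\lambda-\mu)-1$. It misses $S_\lambda$, so its
generic type $(\xi,\zeta)$ has $\xi<\lambda$ and $\zeta\ge\mu$. Now apply
Corollary~\ref{cor:dim}.
\end{proof}

\subsection{The Leibniz rule}

We use the following case of~\cite[Theorem~2.4]{F}. Let $D$ and $H$ be
effective Cartier divisors on an irreducible variety, with no common
component, and let $[D]$ and $[H]$ be their cycles. Then
\begin{equation}\label{eq:fulton}
H\cdot[D]=D\cdot[H]
\end{equation}
as cycles of codimension two. Here $H\cdot[D]$ is the sum, with the
multiplicities of $[D]$, of the divisors that $H$ cuts on the components of
$D$.

\begin{prop}\label{prop:leibniz}
$\partial(M*M')=\partial M*M'+M*\partial M'$.
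\end{prop}

\begin{proof}
We claim that there is a polynomial $c(s)$ with no zeros in $\CC^*$ such that
\begin{equation}\label{eq:factor}
\Delta_{\lambda+\lambda'}(y\wedge\tau_sy')
=c(s)\,\Delta_\lambda(y)\,\Delta_{\lambda'}(y')
\end{equation}
for all $Y\in M$ and $Y'\in M'$, where $y$ and $y'$ span the top exterior
powers of $\bar Y$ and $\bar Y'$. By density we may assume $Y\in S_\lambda$
and $Y'\in S_{\lambda'}$. Take $y$ and $y'$ to be the wedge products of the
bases (\ref{eq:echelon}), so that $\Delta_\lambda(y)=\Delta_{\lambda'}(y')=1$.
When vectors and coordinates are grouped by the index $i$, the left side of
(\ref{eq:factor}) becomes a block triangular determinant. Its $i$th diagonal
block lists the first $\lambda_i+\lambda'_i$ coefficients of
\[
t^{-1},\dots,t^{-\lambda_i},\ (t-s)^{-1},\dots,(t-s)^{-\lambda'_i}.
\]
This block does not depend on $Y$ or $Y'$. It is invertible for $s\ne0$, by
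(\ref{eq:coords}) with $f=t^{\lambda_i}(t-s)^{\lambda'_i}$. This proves the
claim.

On $M\convC M'$, let $D$ be the divisor $s=0$ and let $H$ be the divisor
$\Delta_{\lambda+\lambda'}=0$. By (\ref{eq:components}), $H$ contains no
component of $D$, and
\[
H\cdot[D]=\partial(M*M').
\]
Since no component of $H$ lies over $0$, the cycle $[H]$ is the closure of its
part over $\CC^*$. By (\ref{eq:factor}) that part is
$(\partial M\times M'+M\times\partial M')\times\CC^*$. Hence
$[H]=\partial M\convC M'+M\convC\partial M'$, with $\convC$ extended
bilinearly, and
\[
D\cdot[H]=\partial M*M'+M*\partial M'.
\]
The two cycles are equal by (\ref{eq:fulton}).
\end{proof}

\section{Convolution algebra and $\palg$}\label{sec:alg}

\subsection{Properties of the two algebras}

Let $\calg$ be the complex vector space whose basis is the set of MV-cycles
modulo shifts. It is graded by weight, and convolution gives it a graded
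bilinear product with a unit. Each class of weight $\beta$ has exactly one
representative of type $(\beta,0)$. That representative lies in the component
$\dim_0=0$, which is the affine Grassmannian of $\sln$. So $\gp=\gln$ and
$\gp=\sln$ give the same $\calg$.

For $i\le j$, let $P_{ij}\cong\CC\mathbb P^{j-i}$ be the set of lattices
$X_0+\CC u$, where $u$ is a nonzero vector in the span of
$t^{-1}e_i,\dots,t^{-1}e_j$. Its generic type is $(\epsilon_i,\epsilon_j)$, so
by Corollary~\ref{cor:dim} it is an MV-cycle. For $i<j$ it is the cycle
$M({\bf p}_{ij})$ that \cite{AK2} attaches to a single loop, and $P_{jj}=1$ in
$\calg$. On $P_{ij}$, the form $\Delta_{\epsilon_i}$ is the coefficient of
$t^{-1}e_i$ in $u$. Together with Propositions~\ref{prop:count}
and~\ref{prop:leibniz}, this gives:
\begin{enumerate}
\item the part of $\calg$ of weight $\beta$ has dimension equal to the number
of Kostant partitions of $\beta$;
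\item $\partial$ is a derivation of $\calg$;
\item $\partial P_{ij}=P_{i+1,j}$ for $i<j$.
\end{enumerate}

The algebra $\palg$ is the polynomial ring in the matrix entries $x_{ij}$,
$i<j$. Give $x_{ij}$ the weight $\alpha_{ij}$, so that the monomials of weight
$\beta$ correspond to the Kostant partitions of $\beta$. Define a derivation of
$\palg$ by $\partial x_{ij}=x_{i+1,j}$, where $x_{jj}=1$.

\begin{lemma}\label{lem:simple}
Every nonzero graded $\partial$-stable subspace $J\subset\palg$ contains $1$.
\end{lemma}

\begin{proof}
Write $\partial=\sum\partial_i$, where
$\partial_i=\sum_{j>i}x_{i+1,j}\frac{\partial}{\partial x_{ij}}$ lowers weights
by $\alpha_i$. Take a nonzero homogeneous $f\in J$ whose weight has least
height. The $\partial_if$ are the homogeneous components of $\partial f$, so
they lie in $J$, and by minimality they vanish. The flow of $\partial_i$ adds
multiples of row $i+1$ to row $i$. The elementary matrices that perform these
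operations generate $\unip$, so $f$ is constant.
\end{proof}

\subsection{The isomorphism}

\begin{theorem}\label{thm}
Let $\gp$ be $\gln$ or $\sln$. Then $\calg$ is commutative and associative,
and the homomorphism $\isom:\palg\to\calg$ with $\isom(x_{ij})=P_{ij}$ is an
isomorphism.
\end{theorem}

\begin{proof}
Let $A$ be the free nonassociative unital algebra on the letters $x_{ij}$,
$i<j$. Its basis consists of $1$ and all parenthesized words. Define a grading
and a derivation $\partial$ on $A$ by the same formulas as on $\palg$. There
are graded homomorphisms
\[
p:A\to\palg,\quad x_{ij}\mapsto x_{ij},
\qquad\qquad
q:A\to\calg,\quad x_{ij}\mapsto P_{ij}.
\]
Both commute with $\partial$; for $q$ this is properties (2) and (3). So
$p(\ker q)$ is a graded $\partial$-stable subspace of $\palg$. Its part of
weight zero vanishes, because $q(1)\neq0$. By Lemma~\ref{lem:simple},
$p(\ker q)=0$.

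Hence $p$ induces a graded surjective homomorphism from the subalgebra
$q(A)\subset\calg$ onto $\palg$, which sends $P_{ij}$ to $x_{ij}$. By property
(1), $\calg$ and $\palg$ have the same finite dimension in each weight.
Therefore $q(A)=\calg$ and the surjection is an isomorphism. Its inverse is
$\isom$.
\end{proof}

\subsection{Example}

The isomorphism commutes with $\partial$, and by Lemma~\ref{lem:simple}
$\partial$ is injective in each nonzero weight. So the {\em MV-polynomial}
$\isom^{-1}(M)$ can be found recursively from the hyperplane section of $M$.

Take $n=3$, and let $R\cong\CC\mathbb P^2$ be the variety of planes in
$t^{-1}X_0/X_0$. It is an MV-cycle of type $((1,1,0),(0,1,1))$. The form
$\Delta_{(1,1,0)}$ cuts out the line of planes that contain $t^{-1}e_3$, which
is a shift of $P_{12}$. Since $\partial(x_{12}x_{23}-x_{13})=x_{12}$, we get
$\isom^{-1}(R)=x_{12}x_{23}-x_{13}$. In other words,
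\[
P_{12}*P_{23}=R+P_{13}.
\]
This recovers the example of~\cite[Section~3.3]{AK2}, including its
multiplicities.

\begin{remarks}

$\bullet$ Equation (\ref{eq:factor}) is a concrete case of the familiar
factorization of the determinant line bundle on the Beilinson-Drinfeld
Grassmannian. Lemma~\ref{lem:simple} is the standard fact that underlies the
embedding of $\palg$ in a shuffle algebra.

$\bullet$ The triangularity of convolution proved in~\cite{AK2} is additional
information about the basis of MV-cycles. Our argument neither uses it nor
reproves it.
\end{remarks}

\end{document}
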